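\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\whp}{w.h.p.}
\newcommand{\fun}{\mathtt{fun}}
\newcommand{\vfun}{\mathrm{fun}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Prob}{\mathbb{P}}

\title{Functionality of Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has functionality at most $k$ if each of its induced subgraphs has a vertex whose adjacencies can be read off from those of at most $k$ other vertices. Sylvester, Zamaraev and Zhukovskii found the order of magnitude of this parameter in $G(n,p)$ for all $p$. We give a short, self-contained proof of their theorem. It starts by writing the two cases of their answer as the single quantity $\log_n\binom{a+b}{a}$, where $a=\lceil np\rceil$ and $b=\lceil (\ln n)/p\rceil$. This binomial coefficient is a potential function for a greedy algorithm in the upper bound, and it enters the lower bound through the binomial theorem.
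\end{abstract}

\section{Introduction}

A vertex of small degree is easy to describe: one lists its neighbours. Functionality measures the cost of a more flexible description, in which one lists a few vertices and gives a rule that computes the adjacencies of the chosen vertex from theirs. The functionality $\fun(G)$ is the least $k$ such that, in each induced subgraph of $G$, some vertex can be described in this way using at most $k$ others. The parameter arose in work on implicit representations of graphs \cite{ACLZ15,AAL21}. It is bounded on every class of bounded degeneracy or bounded clique-width.

Dvo\v{r}\'ak, Folwarczn\'y, Opler, Pudl\'ak, \v{S}\'amal and Vu \cite{DFOPSV} proved that $n$-vertex graphs have functionality $O(\sqrt{n\ln n})$, and that projective planes give examples of order $\sqrt n$. They also initiated the study of $\fun(G(n,p))$. The revised version of their paper finds its order for $n^{-1/2+\varepsilon}\leq p\leq 1/2$, and leaves a polylogarithmic gap for smaller $p$. The complete answer is due to Sylvester, Zamaraev and Zhukovskii \cite{SZZ}. Below, \whp\ means with probability tending to $1$ as $n\to\infty$.

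\begin{theorem}[\cite{SZZ}]\label{thm:main}
Suppose that $p=\Omega(1/n)$ and $p\leq 1/2$, and let $G_n\sim G(n,p)$. Then \whp
\[
\fun(G_n)=
\begin{cases}
\Theta\left(\dfrac{np\ln(ew)}{\ln n}\right) & \text{if } p=\sqrt{\dfrac{\ln n}{nw}} \text{ with } w=w(n)\geq 1;\\[3mm]
\Theta\left(\dfrac{\ln(ew)}{p}\right) & \text{if } p=\sqrt{\dfrac{w\ln n}{n}} \text{ with } w=w(n)\geq 1.
\end{cases}
\]
\end{theorem}

The restrictions on $p$ are harmless, since complementation preserves functionality and $G_n$ is \whp\ a forest when $p=o(1/n)$.

\subsection{Our Contribution \& Discussion}

We give a short proof of Theorem~\ref{thm:main} for the whole range of $p$. The only results we quote are two Chernoff bounds. Throughout the paper,
\begin{equation}\label{eq:abd}
a:=\lceil np\rceil,\qquad b:=\left\lceil\frac{\ln n}{p}\right\rceil,\qquad d:=\log_n\binom{a+b}{a}.
\end{equation}
Both expressions in Theorem~\ref{thm:main} are of order $d$ (Lemma~\ref{lem:d}), so the theorem is equivalent to the following statement.

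\begin{theorem}\label{thm:d}
If $p=\Omega(1/n)$ and $p\leq 1/2$, then \whp\ $\fun(G_n)=\Theta(d)$.
\end{theorem}

The two cases of Theorem~\ref{thm:main} are the cases $a\leq b$ and $a\geq b$, up to rounding. They meet at $p^*=\sqrt{(\ln n)/n}$. Working with $d$ lets us treat the two sides of $p^*$ together, in both the upper and the lower bound.

Most of the work in \cite{SZZ} goes into the upper bound near $p^*$. There, a domination theorem for random bipartite graphs is proved by following an exposure process through rounds governed by two sequences of thresholds. The theorem is adapted separately to each side of $p^*$. Its probability bound is then amplified by conditioning on many nearly disjoint neighbourhoods, and the result is rescaled to the order of each induced subgraph. We replace these steps by Lemma~\ref{lem:dom}, whose proof consists of a binomial estimate, one union bound and a deterministic greedy argument. We neither use nor reprove the bipartite domination theorem of \cite{SZZ}.

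\subsection{Proof Strategies}

We keep the overall plan of \cite{SZZ}. In particular, the three ranges of $p$ in the upper bound, the counting of repeated neighbourhoods, and the idea of greedily dominating a neighbourhood several times all come from that paper. So do the use of disjoint sets to gain independence and, in the lower bound, the search for two undominated vertices in a subgraph of large minimum degree.

\paragraph{General upper bounds.}
Degeneracy gives $\fun(G_n)=O(a)$, which is enough for $p\leq n^{-0.51}$. Next we show that a vertex $y$ has functionality $O(|D|)$ if almost all its neighbours attach to a set $D$ in an improbable way (Lemma~\ref{lem:rare}). When $|D|=4b$, every way of attaching to $D$ is improbable. This gives $\fun(G_n)=O(b)$, which is enough for $p\geq n^{-0.49}$.

\paragraph{The upper bound around $p^*$.}
In the remaining range, having nine neighbours in $D$ is improbable, so the same lemma applies once we dominate most of $N(y)$ nine times. We do this greedily. If $m$ vertices are still undominated, we look for a vertex that reduces $\binom{m+b}{b}$ by a factor of $n^{0.05}$. Only $O(d)$ such steps are possible. The algorithm can get stuck on some sets, but we show that there are never many \emph{disjoint} sets on which it is stuck. All such sets therefore meet one small set $X$, and we choose $y$ to have few neighbours in $X$.

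\paragraph{Lower bounds.}
It suffices to find an induced subgraph in which no small set dominates the neighbourhood of another vertex (Lemma~\ref{lem:ec}). For very small $p$ this follows from the absence of $K_{2,3}$. For all other $p$ it follows from one union bound and the inequality $\binom{a+b}{a}(1-\theta)^a\theta^b\leq 1$.

\subsection{Related Graph Parameters}

Dominating a given set in a random graph is an instance of the random hitting set problem. Arpino, Dmitriev and Grometto \cite{ADG} analysed greedy algorithms for that problem and found a change of behaviour corresponding to the one at $p^*$. They use a binomial estimate similar to Claim~\ref{clm:tail}. Their results concern a single random instance, whereas functionality requires all induced subgraphs to be handled at once. Our count of greedy steps is in the spirit of the classical analysis of Lov\'asz \cite{Lov75}.

The adjacency property in our lower bound is the $(1,k)$-existentially closed property, which is used to bound the cop number of random graphs \cite{BPW07}. Deducing such a property from small codegrees goes back to Aigner and Fromme \cite{AF84}. A short union bound giving the correct lower bound on functionality for $p\geq p^*$ also appears in the revised version of \cite{DFOPSV}; below $p^*$ it loses the factor $\ln(ew)$.

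\section{Preliminaries}

From now on $G_n\sim G(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, where $\gamma/n\leq p\leq 1/2$ for a constant $\gamma>0$, and $n$ is large. Implicit constants may depend on $\gamma$ only. By passing to subsequences, we may treat finitely many ranges of $p$ separately.

\paragraph{Graphs.}
We write $N(y)$ for the neighbourhood of a vertex $y$, and $N[S]$ for the union of a set $S$ with the neighbourhoods of its vertices. A set $D$ \emph{dominates} a vertex if the vertex has a neighbour in $D$. The \emph{trace} on $D$ of a vertex $z\notin D$ is $N(z)\cap D$.

\paragraph{Functionality.}
A vertex $y$ of a graph $H$ is a \emph{function of} $S\subseteq V(H)\setminus\{y\}$ if any two vertices of $V(H)\setminus(S\cup\{y\})$ with the same trace on $S$ are either both adjacent or both non-adjacent to $y$. Let $\vfun_H(y)$ be the least size of such a set $S$. Then
\[
\fun(G):=\max_H\ \min_{y\in V(H)}\vfun_H(y),
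\]
where $H$ ranges over the non-empty induced subgraphs of $G$. Taking $S=N(y)$ shows that $\vfun_H(y)\leq\deg_H(y)$.

We record what we need to know about the quantity $d$ from \eqref{eq:abd}.

\begin{lemma}\label{lem:d}
In each case of Theorem~\ref{thm:main}, the expression inside $\Theta(\cdot)$ is $\Theta(d)$. Moreover,
\[
d=\Theta(a)\ \text{ if } p\leq n^{-0.51},\qquad
d=\Theta(b)\ \text{ if } p\geq n^{-0.49},\qquad
d\geq n^{0.48}\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
In both cases, the numbers $np$ and $(\ln n)/p$ are $\mu$ and $w\mu$ in some order, where $\mu$ is their minimum, and the expression in question equals $\mu\ln(ew)/\ln n$. Let $m=\min\{a,b\}$ and $M=\max\{a,b\}$, so that $m=\Theta(\mu)$ and $M/m=\Theta(w)$. The first assertion follows from the standard inequalities
\[
(1+M/m)^m\leq\binom{m+M}{m}\leq \bigl(e(1+M/m)\bigr)^m.
\]
If $p\leq n^{-0.51}$ or $p\geq n^{-0.49}$, then $n^{0.01}\leq w=O(n\ln n)$, and so $d=\Theta(\mu)$. Otherwise $m\geq n^{0.49}$, and so $d\geq m\log_n 2\geq n^{0.48}$.
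\end{proof}

\paragraph{Probability.}
We use the Chernoff bounds in the following forms; see \cite[Theorem~A.1.12]{AS} and \cite[Corollary~2.3]{JLR}. If $Z$ is binomial with mean $\lambda>0$, and $x>0$, then
\begin{align}
\Prob(Z\geq x)&\leq (e\lambda/x)^x,\label{eq:ch1}\\
\Prob(|Z-\lambda|\geq\lambda/3)&\leq 2e^{-\lambda/27}.\label{eq:ch2}
\end{align}

\paragraph{Properties of random graphs.}
By \eqref{eq:ch2}, \whp\ $G_n$ has at least $n^2p/4$ edges. By \eqref{eq:ch2} and a union bound,
\begin{equation}\label{eq:deg}
\text{if $p\geq n^{-0.9}$, then \whp\ all degrees in $G_n$ lie between $0.6a$ and $2a$.}
\end{equation}

\section{General Upper Bounds}

\paragraph{Upper bound via degeneracy.}
The following standard estimate deals with small $p$, and later with small subgraphs.

\begin{lemma}\label{lem:sparse}
W.h.p.\ every non-empty $U\subseteq[n]$ contains a vertex with at most $\max\{8,4p\sqrt{n|U|}\}$ neighbours in $U$. In particular, \whp\ $\fun(G_n)\leq 8a$.
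\end{lemma}

\begin{proof}
Let $u=|U|$ and $r=\max\{4,2p\sqrt{nu}\}$. If $U$ has no such vertex, then it spans at least $ru$ edges. By \eqref{eq:ch1}, the probability that some set of size $u$ does so is at most
\[
\binom nu\left(\frac{eup}{2r}\right)^{ru}
\leq\left(\frac{en}{u}\right)^u\left(\frac e4\sqrt{\frac un}\right)^{4u}
\leq\left(\frac{0.6u}{n}\right)^u.
\]
The right-hand side is at most $0.6^u$ and tends to $0$ for each fixed $u$, so its sum over $u\in[n]$ is $o(1)$.
\end{proof}

\paragraph{Upper bound via rare traces.}
Call a trace $T\subseteq D$ \emph{rare} if $p^{|T|}(1-p)^{|D|-|T|}\leq n^{-4}$. The left-hand side is the probability that a given vertex outside $D$ has trace $T$ on $D$.

\begin{lemma}\label{lem:rare}
W.h.p.\ the following holds for every induced subgraph $H$ of $G_n$, every $y\in V(H)$ and every $D\subseteq V(H)\setminus\{y\}$. If $E$ is the set of neighbours of $y$ in $H-D$ whose trace on $D$ is not rare, then
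\[
\vfun_H(y)\leq 2|D|+|E|.
\]
\end{lemma}

\begin{proof}
For $D\subseteq[n]$, let $R(D)$ consist of those $z\in[n]\setminus D$ whose trace on $D$ is rare and equals the trace of some $z'\in[n]\setminus D$ with $z'<z$. Note that $R(\emptyset)=\emptyset$. Fix $D$ of size $r\geq1$, and expose the traces in increasing order of $z$. Whatever the earlier traces are, $z$ falls into $R(D)$ with probability at most $n\cdot n^{-4}$. Hence $r$ given vertices all lie in $R(D)$ with probability at most $n^{-3r}$. There are at most $n^{2r}$ choices for $D$ and these vertices, and $\sum_{r\geq1}n^{-r}=o(1)$. So \whp\ $|R(D)|\leq|D|$ for all $D$.

It remains to check that $y$ is a function of $S:=(D\cup R(D)\cup E)\cap (V(H)\setminus\{y\})$. Suppose that a neighbour $z_1$ and a non-neighbour $z_2$ of $y$, both in $V(H)\setminus(S\cup\{y\})$, have the same trace on $S$. Then they have the same trace on $D$, and it is rare because $z_1\notin E$. The larger of $z_1,z_2$ therefore lies in $R(D)$, and hence in $S$, a contradiction.
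\end{proof}

\begin{theorem}\label{thm:dense}
W.h.p.\ $\fun(G_n)\leq 8b$.
\end{theorem}

\begin{proof}
Let $y$ be a vertex of an induced subgraph $H$. We may assume that $H$ has more than $4b$ vertices, and choose $D\subseteq V(H)\setminus\{y\}$ of size $4b$. As $p\leq 1-p$, each trace on $D$ has probability at most $(1-p)^{4b}\leq n^{-4}$. Thus Lemma~\ref{lem:rare} applies with $E=\emptyset$.
\end{proof}

\section{Tight Upper Bound for \texorpdfstring{$p$ around $p^*$}{p around p*}}

\begin{theorem}\label{thm:middle}
If $n^{-0.51}\leq p\leq n^{-0.49}$, then \whp\ $\fun(G_n)\leq 730d$.
\end{theorem}

The main ingredient is the next lemma, which is proved in Section~\ref{sec:dom}. The point is that the exceptional set $X$ depends on $B$ but not on $A$.

\begin{lemma}\label{lem:dom}
Let $n^{-0.51}\leq p\leq n^{-0.49}$. W.h.p., for every $B\subseteq[n]$ with $|B|\geq n^{0.9}$ there is a set $X\subseteq[n]$ with $|X|\leq n^{0.77}$ and the following property. For every $A\subseteq[n]\setminus X$ with $|A|\leq 2a$, some $D\subseteq B$ with $|D|\leq 40d$ dominates all but at most $n^{0.48}$ vertices of $A$.
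\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Assume that $G_n$ satisfies the conclusions of \eqref{eq:deg} and of Lemmas~\ref{lem:sparse}, \ref{lem:rare} and~\ref{lem:dom}. Recall that $d\geq n^{0.48}$, and let $H$ be a non-empty induced subgraph. If $H$ has at most $11n^{0.9}$ vertices, then Lemma~\ref{lem:sparse} gives a vertex whose degree in $H$ is $O(n^{0.46})$, and so at most $d$.

Otherwise, split $V(H)$ into ten parts $B_0,\dots,B_9$, each of size at least $n^{0.9}$. Let $X$ be the union of the nine exceptional sets that Lemma~\ref{lem:dom} gives for $B_1,\dots,B_9$. All degrees are at most $2a$, so some $y\in B_0$ satisfies
\[
|N(y)\cap X|\leq\frac{2a|X|}{|B_0|}=O(n^{0.38}).
\]
Apply Lemma~\ref{lem:dom} to $A=N(y)\setminus X$ to obtain sets $D_i\subseteq B_i$ for $1\leq i\leq 9$, and let $D$ be their union. Then $D\subseteq V(H)\setminus\{y\}$ and $|D|\leq360d$. All but at most $10n^{0.48}$ neighbours of $y$ have a neighbour in each $D_i$, and thus at least nine neighbours in $D$. A trace of size at least nine is rare, because $p^9\leq n^{-4}$. Lemma~\ref{lem:rare} now gives $\vfun_H(y)\leq720d+10n^{0.48}\leq730d$.
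\end{proof}

By Lemma~\ref{lem:d}, the upper bound in Theorem~\ref{thm:d} follows from Lemma~\ref{lem:sparse} for $p\leq n^{-0.51}$, from Theorem~\ref{thm:dense} for $p\geq n^{-0.49}$, and from Theorem~\ref{thm:middle} in between.

\section{Lower Bounds}

We say that a non-empty graph is \emph{$(1,k)$-e.c.} if, for every vertex $y$ and every set $S$ of at most $k$ other vertices, $y$ has a neighbour outside $N[S]$.

\begin{lemma}\label{lem:ec}
If $H$ is $(1,k)$-e.c., then $\vfun_H(y)\geq k$ for every $y\in V(H)$.
\end{lemma}

\begin{proof}
Let $S\subseteq V(H)\setminus\{y\}$ with $|S|<k$. Choose a neighbour $z_1$ of $y$ outside $N[S]$, and then a neighbour $z_2$ of $z_1$ outside $N[S\cup\{y\}]$. Both vertices lie outside $S\cup\{y\}$ and have empty trace on $S$, but only $z_1$ is adjacent to $y$. So $y$ is not a function of $S$.
\end{proof}

\subsection{Lower Bound for \texorpdfstring{$p\leq n^{-0.9}$}{very small p}}

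\begin{lemma}\label{lem:low1}
If $p\leq n^{-0.9}$, then \whp\ $\fun(G_n)\geq np/26$.
\end{lemma}

\begin{proof}
W.h.p.\ $G_n$ has at least $n^2p/4$ edges. Repeatedly deleting vertices of degree less than $np/4$ then leaves a non-empty induced subgraph $H$ of minimum degree at least $np/4$. Since $n^5p^6=o(1)$, \whp\ $G_n$ contains no $K_{2,3}$. In that case $|N[S]\cap N(y)|\leq3|S|$ whenever $y\notin S$. Hence $H$ is $(1,k)$-e.c.\ for $k=\lfloor np/13\rfloor$, and Lemma~\ref{lem:ec} finishes the proof if $np\geq13$.

If $np<13$, then \whp\ $G_n$ has $\Omega(n)$ edges and, by \eqref{eq:ch1}, maximum degree at most $\ln n$. It therefore has two disjoint edges with no edge between them. In the subgraph that they induce, no vertex is a function of the empty set. Thus $\fun(G_n)\geq1$.
\end{proof}

\subsection{Lower Bound for \texorpdfstring{$p\geq n^{-0.9}$}{all larger p}}

\begin{lemma}\label{lem:low2}
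If $p\geq n^{-0.9}$, then $d\to\infty$ and \whp\ $\fun(G_n)\geq\lfloor d/10\rfloor$.
\end{lemma}

\begin{proof}
That $d\to\infty$ follows from Lemma~\ref{lem:d}. Put $k=\lfloor d/10\rfloor$ and $\theta=(1-p)^k$. As $\binom{a+b}{a}\leq(b+1)^a\leq n^a$, we have $k\leq a/10$. As $1-p\geq e^{-2p}$ and $pb\leq 1.5\ln n$, we have $\theta^b\geq n^{-3k}$. The binomial theorem gives $\binom{a+b}{a}(1-\theta)^a\theta^b\leq1$, and so
\[
(1-\theta)^a\leq n^{3k-d}.
\]

Fix a vertex $y$ and a set $S$ of $k$ other vertices, and expose $N(y)$. If $\deg(y)\geq0.6a$, then $y$ has at least $a/2$ neighbours outside $S$. Each of them is dominated by $S$ with probability $1-\theta$, independently of the others. The probability that there are $y$ and $S$ with $\deg(y)\geq0.6a$ and $N(y)\subseteq N[S]$ is therefore at most
\[
n^{k+1}(1-\theta)^{a/2}\leq n^{1+(5k-d)/2}\leq n^{1-d/4}=o(1).
\]
Together with \eqref{eq:deg}, this shows that \whp\ $G_n$ is $(1,k)$-e.c., and Lemma~\ref{lem:ec} applies.
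\end{proof}

Since $d=\Theta(np)$ for $p\leq n^{-0.9}$, Lemmas~\ref{lem:low1} and~\ref{lem:low2} give the lower bound in Theorem~\ref{thm:d}.

\section{Domination from Arbitrary Large Sets}\label{sec:dom}

It remains to prove Lemma~\ref{lem:dom}, so let $n^{-0.51}\leq p\leq n^{-0.49}$. Call an integer $m$ \emph{admissible} if $n^{0.48}\leq m\leq2a$. For such $m$ we have $1<1+b/m\leq n^{0.05}$, because $b=O(n^{0.51}\ln n)$. We may therefore fix a positive integer $k(m)$ with
\begin{equation}\label{eq:k}
n^{0.05}\leq(1+b/m)^{k(m)}\leq n^{0.1}.
\end{equation}
The upper bound in \eqref{eq:k} ensures that many vertices have $k(m)$ neighbours in a given set of size $m$. The lower bound ensures that choosing such a vertex makes enough progress.

\begin{claim}\label{clm:tail}
For every admissible $m$, we have $\Prob(\Bin(m,p)\geq k(m))\geq n^{-0.1}$.
\end{claim}

\begin{proof}
Write $k=k(m)$. If $m\geq b$, then $mp\geq\ln n$ and $\ln(1+b/m)\geq b/(2m)$. Hence \eqref{eq:k} gives $k\leq mp/5$, and by \eqref{eq:ch2} the probability is $1-o(1)$.

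If $m<b$, then $2^k\leq n^{0.1}$, so $k\leq(\ln n)/2$. Among the $m$ trials we can thus choose $k$ disjoint blocks of size $j=\lceil m/\ln n\rceil$. As $pj\geq m/b$, each block contains a success with probability
\[
1-(1-p)^j\geq1-\frac1{1+pj}\geq\frac1{1+b/m}.
\]
By \eqref{eq:k}, all $k$ blocks do so with probability at least $n^{-0.1}$.
\end{proof}

Call a set $A\subseteq[n]$ \emph{$B$-poor} if $|A|$ is admissible and every vertex of $B$ has fewer than $k(|A|)$ neighbours in $A$. Let $s=\lceil n^{0.25}\rceil$, and note that $2as\leq n^{0.77}$.

\begin{claim}\label{clm:poor}
W.h.p.\ there is no $B\subseteq[n]$ with $|B|\geq n^{0.9}$ that has $s$ pairwise disjoint $B$-poor sets.
\end{claim}

\begin{proof}
Fix $B$ and pairwise disjoint sets $A_1,\dots,A_s$ of admissible sizes. There are at most $2^n(s+1)^n=e^{O(n\ln n)}$ ways to do this. At least $n^{0.9}/2$ vertices $v\in B$ lie in none of the $A_i$. For these $v$ and for $i\in[s]$, the events $|N(v)\cap A_i|\geq k(|A_i|)$ depend on disjoint sets of pairs, so they are independent. By Claim~\ref{clm:tail}, all the $A_i$ are $B$-poor with probability at most
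\[
(1-n^{-0.1})^{sn^{0.9}/2}\leq\exp(-n^{1.05}/2).
\]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Assume the conclusion of Claim~\ref{clm:poor}. Given $B$, let $X$ be the union of a maximal family of pairwise disjoint $B$-poor sets. Then $|X|\leq2as\leq n^{0.77}$, and no subset of $[n]\setminus X$ is $B$-poor.

Let $A\subseteq[n]\setminus X$ with $|A|\leq2a$, and start with $D=\emptyset$. Let $m$ denote the current number of vertices of $A$ not dominated by $D$. As long as $m\geq n^{0.48}$, some vertex of $B$ is adjacent to at least $k(m)$ of them, since they do not form a $B$-poor set. Add that vertex to $D$. To count the steps, consider
\[
\Phi(m):=\binom{m+b}{b}=\prod_{i=1}^m\left(1+\frac bi\right).
\]
The factors decrease with $i$, so initially $\Phi(|A|)\leq\Phi(2a)\leq\Phi(a)^2=n^{2d}$. A step removes at least $k(m)$ factors, each at least $1+b/m$. By \eqref{eq:k}, it divides $\Phi$ by at least $n^{0.05}$. As $\Phi\geq1$ throughout, the process stops after at most $40d$ steps.
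\end{proof}

This completes the proof of Theorem~\ref{thm:d}, and hence of Theorem~\ref{thm:main}.

\section{Conclusions}

We chose the exponents and constants for ease of checking and did not optimise them. Since the same quantity $d$ appears directly in both bounds, it is natural to ask how close to each other they can be brought.

\begin{problem}
Does $\fun(G(n,p^*))/d$ converge in probability to a constant? If so, what is the constant?
\end{problem}

Our arguments do not address the largest possible functionality of an $n$-vertex graph, which \cite{DFOPSV} places between $\Omega(\sqrt n)$ and $O(\sqrt{n\ln n})$, and which is asked about in \cite{SZZ}.

\end{document}
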